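\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\haag}{\otimes_{\mathrm h}}
\newcommand{\ehaag}{\otimes_{\mathrm{eh}}}
\newcommand{\haags}{\haag\cdots\haag}
\newcommand{\ehaags}{\ehaag\cdots\ehaag}
\newcommand{\otimess}{\otimes\cdots\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
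\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Kh}{\K_{\mathrm h}}
\newcommand{\CB}{\mathit{CB}}
\newcommand{\CC}{\mathit{CC}}
\newcommand{\CA}{\mathit{CA}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\As}{\A_1,\dots,\A_n}
\let\epsilon\varepsilon

\begin{document}

\title{Completely compact maps with arbitrary range\\ and operator multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the assumption on the range from the description, due to Saar and to
Juschenko, Levene, Todorov and Turowska, of completely compact multilinear maps
on the compact operators. We give a representation theorem for such maps with
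values in $\B(H)$. We show that in one or two variables they are completely
bounded norm limits of finite rank maps, whatever operator space they take
values in, and that this fails in three or more variables. We prove that the
same approximation holds for all completely compact maps on a C*-algebra if and
only if the algebra is scattered. For operator multipliers we obtain a version
of Schauder's theorem, and we determine in every dimension the C*-algebras for
which all compact multipliers are completely compact.
\footnotetext{{\it Primary:} 46L07, {\it Secondary:} 46L06, 46B28, 47L25}
\footnotetext{{\it Keywords:} complete compactness, operator multiplier,
Haagerup tensor product, scattered C*-algebra, property (T)}
\end{abstract}

\section{Introduction}

A Schur multiplier is a function $\varphi$ on $\bN\times\bN$ such that
entrywise multiplication by $\varphi$ leaves $\B(\ell_2)$ invariant. By a
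theorem of Grothendieck~\cite{gro}, these functions form the extended Haagerup
tensor product $\ell_\infty\ehaag\ell_\infty$, and Hladnik~\cite{hla} showed
that those which act compactly form $c_0\haag c_0$. Kissin and
Shulman~\cite{ks} replaced the two copies of $\ell_\infty$ by arbitrary
C*-algebras, and Juschenko, Todorov and Turowska~\cite{jtt} allowed any finite
number of algebras. An operator multiplier in their sense acts as a completely
bounded map on a space of the form
\[
\Kh=\K(H_2,H_1)\haags\K(H_n,H_{n-1}).
\]

A form of compactness suited to such maps is Saar's complete
compactness~\cite{saar}. Juschenko, Levene, Todorov and
Turowska~\cite[Theorem~3.4]{jltt} proved that a map from $\Kh$ into
$\K(H_n,H_1)$ is completely compact exactly when it is induced by an element of
\[
\K(H_1)\haag\big(\B(H_2)\ehaags\B(H_{n-1})\big)\haag\K(H_n),
\]
the case $n=2$ being due to Saar. In particular, such a map is
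\emph{approximable}, that is, a limit of finite rank maps in the completely
bounded norm. Their characterisation of completely compact
multipliers~\cite[Theorem~6.4]{jltt} rests on this result.

The proof in~\cite{jltt} compresses the values of the map by finite rank
projections. It thus depends on an approximation property of the range, as do
the results of Saar for nuclear ranges and of Webster~\cite{web} for ranges
with the strong operator approximation property. None of them applies to
$\B(H)$, which fails even the Banach space approximation property~\cite{sza}.
Some hypothesis is needed in general, for Oikhberg~\cite{oik} showed that the
adjoint of a completely compact map need not be completely compact.
Runde~\cite{run} obtained approximability when the dual of the domain is
injective and the range is an injective dual space. This covers the trace class
as a domain, but not $\K(H)$.

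In this paper we make no assumption on the range. In Section~\ref{s:cc} we show
that a completely compact map on $\Kh$ can always be approximated by
compressing its \emph{argument}. Writing $\Kh=\K(H_n,H_1)\otimes\Z$, we deduce
that, for every $n$, a map from $\Kh$ into $\B(H_n,H_1)$ is completely compact
exactly when it has the form
\[
\Phi(x\otimes z)=A\,(x\otimes\Theta(z))\,B,
\]
where, for some Hilbert space $V$, the map $\Theta:\Z\to\B(V)$ is completely
compact, $A^*A\in\K(H_1)\otimes\B(V)$ and $BB^*\in\K(H_n)\otimes\B(V)$. We also
deduce that if at most one of $H_2,\dots,H_{n-1}$ is infinite dimensional, and
so whenever $n\le3$, then every completely compact map from $\Kh$ into any
operator space is approximable.

In Section~\ref{s:non} we prove that this condition on $H_2,\dots,H_{n-1}$ is
necessary, already for the range $\B(\ell_2)$. The counterexample comes from
property~(T). When the condition fails, the von Neumann algebras that are
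admissible as ranges are exactly the subhomogeneous ones. We do not determine
all the admissible C*-algebras.

Section~\ref{s:cstar} treats C*-algebras as domains, the setting
of~\cite{saar}. We show that all completely compact maps on a C*-algebra $\A$
are approximable if and only if they all have completely compact adjoints, and
that this happens if and only if $\A$ is scattered. Thus Schauder's theorem for
complete compactness holds on $\K(H)$ and on $c_0$, and fails on $C[0,1]$.

In Section~\ref{s:mult} we return to multipliers. For $n=2$, and for every $n$
under a condition on one of the outer algebras, we add two equivalent
conditions to the characterisation in~\cite{jltt}. We then decide when all
compact multipliers are completely compact. One sufficient condition for this,
and one for its failure, were given in~\cite{jltt}. The case left open for
$n=2$ was reduced there to a question on module maps, which Levene and
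Timoney~\cite{lt} answered. We give a necessary and sufficient condition for
every $n$. It shows that for $n\ge3$ the answer depends on the inner algebras
as well as on the outer ones.

\section{Preliminaries}\label{s:prelim}

Our reference for operator spaces is~\cite{er}. Operator spaces are complete,
and $\otimes$ denotes their minimal tensor product. For vectors $\xi,\eta$ we
write $\xi\eta^*$ for the operator $\zeta\mapsto(\zeta,\eta)\xi$ and
$\omega_{\xi,\eta}$ for the functional $a\mapsto(a\xi,\eta)$. The operator
space predual of $\B(H)$ is denoted by $\T(H)$. We write $\Tr$ for the usual
trace of a matrix and $\tr$ for the normalised one.

\subsection{Approximable maps and Haagerup tensor products}

For $\Phi\in\CB(\X,\Y)$ let
\[
\chi(\Phi)=\inf_F\|q_F\circ\Phi\|_{\cb},
\]
where $F$ runs over the finite dimensional subspaces of $\Y$ and
$q_F:\Y\to\Y/F$ is the quotient map. The map $\Phi$ is \emph{completely
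compact} if $\chi(\Phi)=0$. Such maps are compact. They form a closed subspace
$\CC(\X,\Y)$ of $\CB(\X,\Y)$, and they are stable under composition with
completely bounded maps on either side~\cite[Proposition~3.2]{jltt}. We denote
by $\CA(\X,\Y)$ the space of approximable maps, so that
$\CA(\X,\Y)\subseteq\CC(\X,\Y)$. The following two facts are known.

\begin{proposition}\label{p:known}
Let $\Phi\in\CB(\X,\Y)$.

(i) Suppose that $S_\alpha$ are finite rank maps on $\Y$ which tend pointwise
to the identity, with $\sup_\alpha\|S_\alpha\|_{\cb}<\infty$. If $\Phi$ is
completely compact then $\|S_\alpha\Phi-\Phi\|_{\cb}\to0$.

(ii) Suppose that $\Y\subseteq\B(K,H)$. Then $\Phi^*$ is completely compact if
and only if $\Phi$ is approximable as a map into $\B(K,H)$.
\end{proposition}

Part (i) is Saar's argument; see the proof of~\cite[Theorem~3.4]{jltt}. For
(ii), complete compactness of $\Phi^*$ means that $\Phi$ has arbitrarily small
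completely bounded norm on closed subspaces of finite codimension, and one
applies the injectivity of $\B(K,H)$; see~\cite[Section~1]{run}.

Let $n\ge2$ and let $H_1,\dots,H_n$ be non-zero Hilbert spaces. Put
\[
\Z=\T(H_2)\haags\T(H_{n-1}),
\]
with $\Z=\bC$ if $n=2$. Writing each factor of $\Kh$ as the Haagerup tensor
product of a column and a row Hilbert space, and
regrouping~\cite[Section~9.3]{er}, gives a complete isometry
\begin{equation}\label{e:Kh}
\Kh=\K(H_n,H_1)\otimes\Z .
\end{equation}
It takes $\xi_1\eta_2^*\otimess\xi_{n-1}\eta_n^*$ to
$\xi_1\eta_n^*\otimes(\omega_{\xi_2,\eta_2}\otimess
\omega_{\xi_{n-1},\eta_{n-1}})$. By~\cite[Proposition~3.3]{jltt}, the formula
\[
\gamma_0(A_1\odot\dots\odot A_n)(x_1\otimess x_{n-1})
=A_1(x_1\otimes1)A_2\cdots(x_{n-1}\otimes1)A_n
\]
defines an isometry from $\B(H_1)\ehaags\B(H_n)$ onto
$\CB(\Kh,\B(H_n,H_1))$.

\subsection{Multipliers and their symbols}

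Let $\As$ be C*-algebras. Put $\D_i=\A_{n+1-i}$ for odd $i$, and let $\D_i$ be
the opposite algebra of $\A_{n+1-i}$ for even $i$. Representations of the
algebras $\A_i$ correspond to representations of the algebras $\D_i$, and we
write $H_i$ for the space on which $\D_i$ acts.

The \emph{symbol} of $\varphi=a_1\otimess a_n$ is the tensor
$u_\varphi=a_n\otimess a_1$, regarded as an element of $\D_1\odot\dots\odot\D_n$,
and we set $\Phi_\varphi=\gamma_0(u_\varphi)$. When evaluated at a tensor of
Hilbert--Schmidt operators, $\Phi_\varphi$ depends continuously on $\varphi$ in
the minimal norm. It is therefore defined on such tensors for every
$\varphi\in\A_1\otimess\A_n$. The element $\varphi$ is a \emph{multiplier} if,
in all representations, $\Phi_\varphi$ extends to a bounded map from $\Kh$ into
$\K(H_n,H_1)$. A multiplier has a symbol $u_\varphi\in\D_1\ehaags\D_n$ with
$\Phi_\varphi=\gamma_0(u_\varphi)$~\cite[Theorem~5.1]{jltt}. It is
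\emph{compact} (resp.~\emph{completely compact}) if
$\Phi_\varphi:\Kh\to\K(H_n,H_1)$ is so in some faithful representations. The
three classes are denoted by $M(\As)$, $M_c(\As)$ and $M_{cc}(\As)$.

We write $\K(\A)$ for the ideal of compact elements of a C*-algebra $\A$. It
consists of the elements that act compactly in the reduced atomic
representation, and it contains every element that acts compactly in some
faithful representation. In the reduced atomic representation it is a
$c_0$-sum of algebras $\K(V)$, for mutually orthogonal subspaces $V$. The next
statement collects what we need from~\cite{jltt}, namely Theorems~4.3, 6.4
and~7.3 and Proposition~7.2, together with their proofs.

\begin{theorem}\label{t:jltt}
(i) An element $\varphi\in\A_1\otimess\A_n$ is a multiplier if and only if
$\Phi_\varphi$ is completely bounded in some faithful representations.

(ii) A multiplier $\varphi$ is completely compact if and only if
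\[
u_\varphi\in\K(\D_1)\haag(\D_2\ehaags\D_{n-1})\haag\K(\D_n),
\]
and this holds if and only if $\Phi_\varphi$ is completely compact in the
reduced atomic representations.

(iii) If $\Phi_\varphi$ is compact in faithful representations
$\D_i\subseteq\B(H_i)$, then
\[
u_\varphi\in(\D_1\cap\K(H_1))\ehaag\D_2\ehaags\D_{n-1}\ehaag(\D_n\cap\K(H_n)).
\]

(iv) If neither $\K(\A_1)$ nor $\K(\A_n)$ contains full matrix algebras of
arbitrarily large size, then $M_c(\As)=M_{cc}(\As)$.
\end{theorem}

We shall use (i) as follows. Let $\varphi_k\in\A_1\odot\dots\odot\A_n$ satisfy
$\sum_k\|\varphi_k\|<\infty$, and suppose that the partial sums of
$\sum_k\Phi_{\varphi_k}$ are uniformly completely bounded in some faithful
representations. Then $\varphi=\sum_k\varphi_k$ is a multiplier, and
$\Phi_\varphi=\sum_k\Phi_{\varphi_k}$ pointwise.

\section{Completely compact maps on the compact operators}\label{s:cc}

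The results of this section come from the following lemma. The coefficients of
a finite dimensional approximation to a row satisfy a Bessel inequality. By
placing the entries of the row in different tensor factors, we arrange that a
single state detects all of them.

\begin{lemma}\label{l:bessel}
Let $\Phi\in\CB(\X,\Y)$ and $x_k\in M_{m_k}\otimes\X$, $k\in\bN$. For $k\le N$,
let $\tilde x_k\in M_{m_1}\otimess M_{m_N}\otimes\X$ be obtained by tensoring
$x_k$ with the identities of the other matrix algebras. If the row
$[\tilde x_1,\dots,\tilde x_N]$ is a contraction for every $N$, then
\[
\limsup_{k}\|\Phi^{(m_k)}(x_k)\|\le\chi(\Phi).
\]
The same holds with columns in place of rows.
\end{lemma}

\begin{proof}
Let $\Y\subseteq\B(H)$ and $c>\chi(\Phi)$. Choose a finite dimensional subspace
$F\subseteq\Y$ with $\|q_F\circ\Phi\|_{\cb}<c$, and a basis $b_1,\dots,b_d$ of
$F$ whose vectors and coefficient functionals have norm one. Put
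$y_k=\Phi^{(m_k)}(x_k)$ and choose unit vectors
$\xi_k,\eta_k\in\bC^{m_k}\otimes H$ such that
\[
t_k:=|(y_k\xi_k,\eta_k)|\ge\|y_k\|-1/k .
\]
Let $\rho_k$ be the state $a\mapsto((a\otimes1)\eta_k,\eta_k)$ of $M_{m_k}$.

Fix $N$, and put $M=M_{m_1}\otimess M_{m_N}$ and $\rho=\rho_1\otimess\rho_N$.
There are $f_1,\dots,f_N\in M\otimes F$ with
\[
\|[\tilde y_1,\dots,\tilde y_N]-[f_1,\dots,f_N]\|\le c .
\]
The row $[f_1,\dots,f_N]$ has norm at most $C:=\|\Phi\|_{\cb}+c$. Write
$f_k=\sum_if_{k,i}\otimes b_i$. Since the coefficient functionals are
completely contractive,
\begin{equation}\label{e:bessel}
\sum_{k=1}^N\rho(f_{k,i}f_{k,i}^*)\le C^2,\qquad i=1,\dots,d.
\end{equation}

Let $E_k:M\to M_{m_k}$ apply $\rho_j$ to the $j$-th factor for every $j\ne k$.
This map is unital and completely positive, $\rho_k\circ E_k=\rho$, and
$(E_k\otimes\id)(\tilde y_k)=y_k$. Hence
$\|y_k-\sum_iE_k(f_{k,i})\otimes b_i\|\le c$. By the Schwarz inequality for
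$E_k$,
\[
|((E_k(f_{k,i})\otimes b_i)\xi_k,\eta_k)|
\le\rho_k\big(E_k(f_{k,i})E_k(f_{k,i})^*\big)^{1/2}
\le\rho(f_{k,i}f_{k,i}^*)^{1/2}.
\]
Thus $t_k\le c+\sum_i\rho(f_{k,i}f_{k,i}^*)^{1/2}$, and \eqref{e:bessel} gives
\[
\sum_{k=1}^N\max\{t_k-c,0\}^2\le d^2C^2 .
\]
The right hand side does not depend on $N$, so $\limsup_kt_k\le c$. For
columns, define $\rho_k$ by means of $\xi_k$ and use $f_{k,i}^*f_{k,i}$.
\end{proof}

Let $H,K$ be Hilbert spaces and let $\Z$ be, for the moment, any operator
space. For $a\in\B(H)$ and $b\in\B(K)$ define maps on $\K(K,H)\otimes\Z$ by
$\Lm_a(x\otimes z)=ax\otimes z$ and $\Rm_b(x\otimes z)=xb\otimes z$. Limits in
$p$ and $q$ are taken along the directed sets of finite rank projections on $H$
and $K$, respectively.

\begin{proposition}\label{p:tail}
If $\Phi\in\CB(\K(K,H)\otimes\Z,\Y)$, then
\[
\lim_p\|\Phi\Lm_{1-p}\|_{\cb}\le\chi(\Phi)\quad\text{and}\quad
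\lim_q\|\Phi\Rm_{1-q}\|_{\cb}\le\chi(\Phi).
\]
Consequently, $\limsup_{p,q}\|\Phi-\Phi\Lm_p\Rm_q\|_{\cb}\le2\chi(\Phi)$.
\end{proposition}

\begin{proof}
The net $\|\Phi\Lm_{1-p}\|_{\cb}$ is decreasing. Suppose that all its terms
exceed some $c>\chi(\Phi)$. Since $\Lm_p\to\id$ pointwise, we can choose
inductively finite rank projections $0=p_1\le p_2\le\cdots$ and contractions
$x_k\in M_{m_k}\otimes\K(K,H)\otimes\Z$ such that
\[
x_k=(1\otimes(p_{k+1}-p_k)\otimes1)x_k\quad\text{and}\quad
\|\Phi^{(m_k)}(x_k)\|>c .
\]
Represent $\Z$ on a Hilbert space. Then
$\sum_{k\le N}\tilde x_k\tilde x_k^*\le\sum_{k\le N}
1\otimes(p_{k+1}-p_k)\otimes1\le1$, which contradicts Lemma~\ref{l:bessel}. The
second inequality follows in the same way from the column version of the lemma.
For the last one, note that $\id-\Lm_p\Rm_q=\Lm_{1-p}+\Rm_{1-q}\Lm_p$.
\end{proof}

\begin{theorem}\label{t:approx}
Suppose that at most one of $H_2,\dots,H_{n-1}$ is infinite dimensional, as is
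the case when $n\le3$. Then
\[
\CC(\Kh,\Y)=\CA(\Kh,\Y)
\]
for every operator space $\Y$. If $n=2$, a completely compact map $\Phi$ is the
limit of the finite rank maps $x\mapsto\Phi(pxq)$, and every
$\Psi\in\CB(\Kh,\Y)$ satisfies
\[
\chi(\Psi)\le\dist(\Psi,\CA(\Kh,\Y))\le2\chi(\Psi).
\]
\end{theorem}

\begin{proof}
For $n=2$ the maps $\Phi\Lm_p\Rm_q$ have finite rank, so the assertions follow
from Proposition~\ref{p:tail}. The lower bound for the distance is immediate
from the definition of $\chi$.

We next check that a completely compact map $\Theta:\T(H)\to\Y$ is approximable
(compare~\cite[Section~1]{run}). Let $(e_i)_{i\in I}$ be an orthonormal basis
of $H$. The correspondence $\Theta\mapsto y=(\Theta(\omega_{e_j,e_i}))_{i,j}$
identifies $\CB(\T(H),\Y)$ isometrically with the space $M_I(\Y)$ of bounded
matrices over $\Y$~\cite[Section~10.1]{er}. If
$\|q_F\circ\Theta\|_{\cb}<\epsilon$, then each finite submatrix of $y$ is
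within $\epsilon$ of a matrix over $F$. The entries of these matrices lie in a
compact subset of $F$, and an entrywise cluster point is a matrix
$f\in M_I(F)$ with $\|y-f\|\le\epsilon$. It corresponds to a map with values
in $F$.

Now let $n\ge3$ and $\Phi\in\CC(\Kh,\Y)$. Choose $i$ so that all factors of
$\Z$ other than $\T(H_i)$ are finite dimensional. Expanding in bases of those
factors and of $p\K(H_n,H_1)q$, we write $\Lm_p\Rm_q$ as a finite sum of maps
$S'S$, where $S:\Kh\to\T(H_i)$ and $S':\T(H_i)\to\Kh$ are completely bounded.
Each $\Phi S'$ is approximable by the previous paragraph. Hence so is
$\Phi\Lm_p\Rm_q$ and, by Proposition~\ref{p:tail}, so is $\Phi$.
\end{proof}

In particular, complete compactness of a map on $\K(K,H)$ is unaffected when
the range is replaced by a closed subspace that contains the values of the map.

We turn to the representation theorem. In view of \eqref{e:Kh}, it applies to
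$\Kh$ for every $n$.

\begin{theorem}\label{t:rep}
Let $\Z$ be an operator space and let
$\Phi:\K(K,H)\otimes\Z\to\B(K_0,H_0)$ be completely bounded. The following are
equivalent:

(i) $\Phi$ is completely compact;

(ii) there exist a Hilbert space $V$, a map $\Theta\in\CC(\Z,\B(V))$ and
operators $A\in\B(H\otimes V,H_0)$, $B\in\B(K_0,K\otimes V)$ such that
$A^*A\in\K(H)\otimes\B(V)$, $BB^*\in\K(K)\otimes\B(V)$ and
\begin{equation}\label{e:rep}
\Phi(x\otimes z)=A\,(x\otimes\Theta(z))\,B,\qquad x\in\K(K,H),\ z\in\Z.
\end{equation}

In this case $\|\Phi\|_{\cb}$ is the infimum of $\|A\|\|\Theta\|_{\cb}\|B\|$
over all representations as in (ii).
\end{theorem}

\begin{proof}
The conditions on $A$ and $B$ are equivalent to
\begin{equation}\label{e:AB}
\lim_p\|A((1-p)\otimes1)\|=0,\qquad\lim_q\|((1-q)\otimes1)B\|=0 .
\end{equation}

(ii)$\Rightarrow$(i) By \eqref{e:AB}, $\Phi\Lm_p\Rm_q\to\Phi$ in the completely
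bounded norm. Each $\Phi\Lm_p\Rm_q$ is a finite sum of maps
$x\otimes z\mapsto\omega(x)\,a\Theta(z)b$, with $\omega$ a bounded functional
and $a,b$ bounded operators. These maps are completely compact.

\smallskip

(i)$\Rightarrow$(ii) Call a representation as in (ii) admissible, and call
$\|A\|\|\Theta\|_{\cb}\|B\|$ its size. We first show that $\Phi$ is a limit of
maps with admissible representations of size at most $\|\Phi\|_{\cb}$. By
Proposition~\ref{p:tail} we may suppose that $\Phi=\Phi\Lm_p\Rm_q$.

Embed $\Z$ in a unital C*-algebra $\C$ and extend $\Phi$ to
$\K(H\oplus K)\otimes\C$ with the same completely bounded norm. Non-degenerate
representations of this algebra have the form $\id\otimes\pi$. The
factorisation theorem for completely bounded maps therefore gives
\eqref{e:rep} with $\Theta$ completely bounded and
$\|A\|\|\Theta\|_{\cb}\|B\|\le\|\Phi\|_{\cb}$. We may replace $A$ by
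$A(p\otimes1)$ and $B$ by $(q\otimes1)B$, so that \eqref{e:AB} holds.

Let $(e_i)$ and $(f_j)$ be orthonormal bases of $pH$ and $qK$, and put
$a_i=A(e_i\otimes1)$ and $b_j=(f_j^*\otimes1)B$. The maps
$z\mapsto a_i\Theta(z)b_j=\Phi(e_if_j^*\otimes z)$ are completely compact. With
$a=\sum_ia_i^*a_i$, $b=\sum_jb_jb_j^*$ and $\delta>0$, it follows that
\[
\Theta_\delta(z)=(a+\delta)^{-1}a\,\Theta(z)\,b(b+\delta)^{-1}
\]
is completely compact, and clearly
$\|\Theta_\delta\|_{\cb}\le\|\Theta\|_{\cb}$. Moreover,
\[
\|a_i-a_i(a+\delta)^{-1}a\|^2\le\|\delta^2a(a+\delta)^{-2}\|\le\delta/4,
\]
and similarly for $b_j$. So the maps represented by $A,\Theta_\delta,B$ tend to
$\Phi$ in the completely bounded norm as $\delta\to0$, as required.

Now suppose that $\|\Phi\|_{\cb}=1$ and let $0<\epsilon<1$. Put $t_1=1$ and
$t_k=2^{-k}\epsilon$ for $k\ge2$. Applying the above to successive remainders,
we write $\Phi=\sum_k\Phi_k$, where $\Phi_k$ has an admissible representation
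of size at most $t_k^{3/2}$. After rescaling, its three factors
$A_k,\Theta_k,B_k$ have norm at most $t_k^{1/2}$. Let $A$ be the row $(A_k)$,
let $B$ be the column $(B_k)$, and let $\Theta=\bigoplus_k\Theta_k$. Each of
these is the norm limit of its finite truncations (for $\Theta$, in the
completely bounded norm). Hence they form an admissible representation of
$\Phi$, of size at most $\sum_kt_k\le1+\epsilon$. Finally, the size of any
representation is at least $\|\Phi\|_{\cb}$.
\end{proof}

For $n\le3$ the middle term can be made explicit.

\begin{corollary}\label{c:rep}
(i) A map $\Phi:\K(H_2,H_1)\to\B(H_2,H_1)$ is completely compact if and only if
$\Phi(x)=A_1(x\otimes1_V)A_2$, for some Hilbert space $V$ and bounded operators
with $A_1^*A_1\in\K(H_1)\otimes\B(V)$ and $A_2A_2^*\in\K(H_2)\otimes\B(V)$.

(ii) A map $\Phi:\K(H_2,H_1)\haag\K(H_3,H_2)\to\B(H_3,H_1)$ is completely
compact if and only if
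\[
\Phi(x_1\otimes x_2)=A_1(x_1\otimes1_V)A_2(x_2\otimes1_V)A_3,
\]
where $A_1^*A_1\in\K(H_1)\otimes\B(V)$, $A_3A_3^*\in\K(H_3)\otimes\B(V)$, and
$A_2$ belongs to the minimal tensor product $\B(H_2)\otimes\B(V)$.
\end{corollary}

\begin{proof}
In (i) we have $\Z=\bC$, and $\Theta(1)$ can be absorbed into $B$. In (ii) we
have $\Z=\T(H_2)$. By the proof of Theorem~\ref{t:approx}, the completely
compact maps from $\Z$ into $\B(V)$ are the approximable ones. These are the
maps $\omega\mapsto(\omega\otimes\id)(A_2)$ with $A_2\in\B(H_2)\otimes\B(V)$.
\end{proof}

\section{Non-approximable maps}\label{s:non}

In this section we show that the hypothesis of Theorem~\ref{t:approx} is
necessary. Let $\Gamma=SL_3(\mathbb Z)$. Since $\Gamma$ has
property~(T)~\cite{bhv}, for every $\epsilon>0$ there is a finitely supported
probability measure $\mu$ on $\Gamma$ such that
\begin{equation}\label{e:T}
\Big\|\sum_s\mu(s)\sigma(s)-P_\sigma\Big\|\le\epsilon
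\end{equation}
for every unitary representation $\sigma$, where $P_\sigma$ is the projection
onto the invariant vectors. (Take a high convolution power of a symmetric
measure whose support contains the identity and generates $\Gamma$.) The use of
these projections to exhibit failures of exactness goes back to
Wassermann~\cite{was2}.

Fix irreducible unitary representations $\pi_k:\Gamma\to M_{d_k}$ with finite
images $G_k$, where $d_k$ is strictly increasing and $d_k\ge4^k$. For example,
$\Gamma$ acts doubly transitively on the projective plane over $\mathbb F_p$,
and so acts irreducibly on the space of functions of mean zero, which has
dimension $p^2+p$. Put
\[
\N=\bigoplus\nolimits^{\ell_\infty}_kM_{d_k},\qquad
\N_0=\bigoplus\nolimits^{c_0}_kM_{d_k},\qquad\pi(s)=(\pi_k(s))_k\in\N .
\]
We regard $\N$ as acting on $\bigoplus_k\bC^{d_k}\simeq\ell_2$, so that
$\N_0\subseteq\K(\ell_2)$. Let
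$P_k=d_k^{-1}\sum_{i,j}e_{ij}\otimes e_{ij}$ be the projection onto the unit
vector $\Omega_k=d_k^{-1/2}\sum_ie_i\otimes e_i$. This vector spans the
invariant vectors of $\bar\pi_k\otimes\pi_k$.

Let $w$ be the trace on $\N$ given by $w(y)=\sum_kd_k\Tr(y_k)$. For
$y\in M_m(\N)$ define
\[
\|y\|_w=\max\big\{\|(\id\otimes w)(y^*y)\|,\ \|(\id\otimes w)(yy^*)\|\big\}^{1/2}
\in[0,\infty].
\]
The next lemma is our source of completely compact maps. Its proof splits an
element into a small part and a part controlled by a stronger norm, as in the
compactness theorem of Lions and Peetre~\cite{lp}.

\begin{lemma}\label{l:quad}
Let $\Phi:\X\to\N$ be a linear map such that $\|\Phi^{(m)}(x)\|_w\le\|x\|$ for
all $m$ and all $x\in M_m(\X)$. Then $\Phi$ takes values in $\N_0$,
$\|\Phi\|_{\cb}\le2$, and $\Phi$ is completely compact as a map into $\N$.
\end{lemma}

\begin{proof}
Let $0<\delta\le1$. Choose $\mu$ satisfying \eqref{e:T} with
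$\epsilon=\delta^2$, and let $F$ be the span of
$\{\pi(s):\mu(s)\ne0\}$. Let $y=(y_k)\in M_m(\N)$ satisfy $\|y\|_w\le1$. Then
$\sum_kd_k\|y_k\|^2\le m$, so $y\in M_m(\N_0)$. It suffices to show that
\begin{equation}\label{e:quad}
\|y\|\le\delta+\delta^{-1}\quad\text{and}\quad\dist(y,M_m(F))\le2\delta .
\end{equation}

Let $y=v|y|$ be the polar decomposition and let $e$ be the spectral projection
of $|y|$ for $(\delta,\infty)$. Put $a=v|y|^{1/2}e$, $b=|y|^{1/2}e$ and
$y'=ab=ye$. Then
\[
\|y-y'\|\le\delta,\qquad aa^*\le\delta^{-1}yy^*,\qquad b^*b\le\delta^{-1}y^*y .
\]
The entries $a_{il}$ and $b_{lj}$ of $a$ and $b$ lie in a sum $\N_1$ of
finitely many of the algebras $M_{d_k}$.

Give $\N_1$ the inner product $(h,h')=w(h'^*h)$, and let $V$ be the Hilbert sum
of $m$ copies of $\N_1$. Define a unitary representation of $\Gamma$ on $V$ by
$\sigma(s)(h_l)_l=(h_l\pi(s)^*)_l$. Define $\beta:\bC^m\to V$ and
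$\alpha:V\to\bC^m$ by
\[
\beta e_j=(b_{lj})_l,\qquad\alpha^*e_i=(a_{il}^*)_l .
\]
Then $\beta^*\beta=(\id\otimes w)(b^*b)$ and
$\alpha\alpha^*=(\id\otimes w)(aa^*)$, so $\|\alpha\|\|\beta\|\le\delta^{-1}$.
Moreover,
\[
U(s):=\alpha\sigma(s)\beta=(\id\otimes w)\big(y'(1\otimes\pi(s))^*\big).
\]

Fix $k$ and let $Q$ be a finite quotient of $\Gamma$ through which $\sigma$ and
$\pi_k$ factor. The representations $\pi_j$ are irreducible and pairwise
inequivalent, so the Schur orthogonality relations give
\[
(\alpha\otimes1)P_{\sigma\otimes\pi_k}(\beta\otimes1)
=\frac1{|Q|}\sum_{s\in Q}U(s)\otimes\pi_k(s)=y'_k .
\]
Thus $y'=(\alpha\otimes1)P_{\sigma\otimes\pi}(\beta\otimes1)$, and
$\|y'\|\le\delta^{-1}$. Applying \eqref{e:T} to $\sigma\otimes\pi$, we obtain
\[
\Big\|y'-\sum_s\mu(s)U(s)\otimes\pi(s)\Big\|\le\delta^{-1}\delta^2=\delta .
\]
The sum belongs to $M_m(F)$, and \eqref{e:quad} follows.
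\end{proof}

Let $I$ be the disjoint union of the matrix groups $G_k$. Give $\ell_1(I)$ its
maximal operator space structure, denote its basis by $(\delta_s)_{s\in I}$,
and put $\W=\ell_1(I)\haag\ell_1(I)$. If $a_s$ and $b_t$ are families of
contractions between Hilbert spaces for which the products are defined, then
$\delta_s\otimes\delta_t\mapsto a_sb_t$ is a complete contraction on $\W$. In
particular, we have complete contractions $\kappa_k:\W\to M_{d_k}$ with
$\kappa_k(\delta_s\otimes\delta_t)=st$ if $s,t\in G_k$, and
$\kappa_k(\delta_s\otimes\delta_t)=0$ otherwise. Writing $\top$ for the
transpose, define
\[
\Theta:\W\to\N,\qquad\Theta(x)=\big(d_k^{-1}\kappa_k(x)^\top\big)_k .
\]
The normalised transposition is also the building block of Saar's compact map
which is not completely compact; see~\cite[Section~7]{jltt}.

\begin{proposition}\label{p:example}
The map $\Theta$ takes values in $\N_0$ and is completely compact as a map into
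$\N$. If $\Y\supseteq\N$ is an operator space and $\Psi:\W\to\Y$ is a bounded
map of finite rank, then $\|\Theta-\Psi\|_{\cb}\ge1$.
\end{proposition}

\begin{proof}
Let $x\in M_m(\W)$, $x_k=\kappa_k^{(m)}(x)$ and $y=\Theta^{(m)}(x)$. For a
matrix $c=\sum c_{ij}\otimes e_{ij}$ we have
$(\id\otimes\Tr)(c^*c)=\sum c_{ij}^*c_{ij}$, which is unchanged by transposing
the second factor. The same holds for $cc^*$. Therefore
\begin{equation}\label{e:sums}
\begin{split}
(\id\otimes w)(y^*y)&=\sum_k(\id\otimes\tr)(x_k^*x_k),\\
(\id\otimes w)(yy^*)&=\sum_k(\id\otimes\tr)(x_kx_k^*).
\end{split}
\end{equation}
Let $V$ be the Hilbert sum of the spaces $M_{d_k}$ with inner products
$\tr(h'^*h)$. For $s\in G_k$, let $l_s$ act as left multiplication by $s$ on
the $k$-th summand and as zero on the others. Let $v_s:\bC\to V$ be the
isometry taking $1$ to $s$. Then
\[
\Lambda(\delta_s\otimes\delta_t)=l_sv_t,\qquad
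\Lambda'(\delta_s\otimes\delta_t)=v_{s^{-1}}^*l_t
\]
define complete contractions from $\W$ into $\B(\bC,V)$ and $\B(V,\bC)$. For
$z\in\W$, $\Lambda(z)$ is the vector $(\kappa_k(z))_k$ and $\Lambda'(z)$ is the
functional $h\mapsto\sum_k\tr(\kappa_k(z)h_k)$. So the two sums in
\eqref{e:sums} equal $\Lambda^{(m)}(x)^*\Lambda^{(m)}(x)$ and
$\Lambda'^{(m)}(x)\Lambda'^{(m)}(x)^*$. Hence $\|y\|_w\le\|x\|$, and
Lemma~\ref{l:quad} gives the first assertion.

For the second, define $\iota_k:M_{d_k}\to\W$ by
\[
\iota_k(a)=\frac{d_k}{|G_k|^2}\sum_{s,t\in G_k}\Tr(a(st)^*)\,
\delta_s\otimes\delta_t .
\]
By Schur orthogonality $\kappa_k\iota_k=\id$, and $\kappa_j\iota_k=0$ for
$j\ne k$. We claim that $\iota_k$ is completely contractive. For
$a\in M_m(M_{d_k})$ and $g\in G_k$ put
$c_g=d_k|G_k|^{-1}(\id\otimes\Tr)(a(1\otimes g^*))$. Then $\iota_k^{(m)}(a)$ is
the product of the row $|G_k|^{-1/2}(1_m\otimes\delta_s)_s$, the scalar matrix
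$(c_{st})_{s,t}$ and the column $|G_k|^{-1/2}(1_m\otimes\delta_t)_t$. The row
and the column are contractions. Up to a permutation of its columns, the scalar
matrix is $\sum_gc_g\otimes\lambda(g)$, where $\lambda$ is the regular
representation of $G_k$. By Schur orthogonality this is a direct sum of copies
of $a$ and of zero. The claim follows.

Write $\Psi=\sum_{i=1}^r\psi_i(\cdot)y_i$ with $\|\psi_i\|\le1$, and fix $k$
and $\delta>0$. We have $\psi_i\circ\iota_k=\Tr(\rho_i\,\cdot)$, where
$\rho_i\in M_{d_k}$ has trace norm at most one. Each $\rho_i$ has at most
$1/\delta$ singular values greater than $\delta$. Hence there is a projection
$e\in M_{d_k}$, of corank at most $r/\delta$, with $\|\rho_ie\|\le\delta$ for
all $i$. Let $\Sigma=\sum_{j,l}e_{jl}\otimes e_{lj}$ be the flip unitary, and
consider the contraction $x=(\id\otimes\iota_k)(\Sigma(e\otimes1))$. Then
\[
(\id\otimes\psi_i)(x)=\rho_ie,\qquad(\id\otimes\Theta)(x)=P_k(e\otimes1).
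\]
Since $\|P_k(e\otimes1)\|^2=\tr(e)\ge1-r/(\delta d_k)$, we obtain for large $k$
\[
\|\Theta-\Psi\|_{\cb}\ge\Big(1-\frac r{\delta d_k}\Big)^{1/2}
-\delta\sum_{i=1}^r\|y_i\| .
\]
Now let $k\to\infty$ and then $\delta\to0$.
\end{proof}

We can now prove our main result on $\Kh$. A von Neumann algebra is
\emph{subhomogeneous} if it is a finite direct sum of matrix algebras over
abelian von Neumann algebras. Every other von Neumann algebra contains a copy
of $\N$; see~\cite{was1}.

\begin{theorem}\label{t:main}
Let $H_1,\dots,H_n$ be non-zero Hilbert spaces. The following are equivalent:

(i) at most one of $H_2,\dots,H_{n-1}$ is infinite dimensional;

(ii) $\CC(\Kh,\Y)=\CA(\Kh,\Y)$ for every operator space $\Y$;

(iii) $\CC(\Kh,\B(\ell_2))=\CA(\Kh,\B(\ell_2))$;

(iv) every completely compact map on $\Kh$ has a completely compact adjoint.

If these conditions fail and $\M$ is a von Neumann algebra, then
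$\CC(\Kh,\M)=\CA(\Kh,\M)$ if and only if $\M$ is subhomogeneous.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{t:approx}. The implications
(ii)$\Rightarrow$(iv)$\Rightarrow$(iii) follow from
Proposition~\ref{p:known}~(ii).

Suppose that (i) fails. If a Hilbert space $H$ contains an orthonormal family
$(e_s)_{s\in I}$, then $\omega\mapsto(\omega(e_se_s^*))_s$ is a complete
contraction from $\T(H)$ onto $\ell_1(I)$. It has the completely contractive
right inverse $\delta_s\mapsto\omega_{e_s,e_s}$. Apply this map to two infinite
dimensional factors of $\Z$, and apply norm attaining functionals of norm one
to all the other factors in \eqref{e:Kh}. We obtain a complete contraction
$S:\Kh\to\W$ with a completely contractive right inverse. By
Proposition~\ref{p:example}, $\Theta S$ is completely compact but not
approximable, as a map into any operator space containing $\N$. So (iii) fails,
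as does the corresponding equality for every von Neumann algebra that is not
subhomogeneous. A subhomogeneous algebra is nuclear, and
Proposition~\ref{p:known}~(i) applies to it.
\end{proof}

\begin{remarks}\label{r:three}
(i) For $n=3$, in contrast with $n=2$, complete compactness depends on the
range; compare the remarks after Definition~1.1 of~\cite{run}. Consider
\[
\Theta_0:\T(\ell_2)\to\N,\qquad
\Theta_0(\omega)=\big((\omega\otimes\id)(P_k)\big)_k .
\]
It corresponds to the projection $P_{\bar\pi\otimes\pi}=\bigoplus_kP_k$, so it
is approximable by \eqref{e:T}. Its values lie in $\K(\ell_2)$, because
$\|(\omega\otimes\id)(P_k)\|\le\|\omega\|/d_k$. However, each of its
coordinates has completely bounded norm $\|P_k\|=1$. By
Proposition~\ref{p:known}~(i), it is not completely compact as a map into
$\K(\ell_2)$.

\smallskip

\noindent(ii) When the conditions of Theorem~\ref{t:main} fail, we have not
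identified all the C*-algebras $\A$ for which $\CC(\Kh,\A)=\CA(\Kh,\A)$. The
strong operator approximation property is sufficient, by~\cite{web}. We do not
know whether exactness is necessary, or whether it is sufficient.
\end{remarks}

\section{Completely compact maps on C*-algebras}\label{s:cstar}

A C*-algebra $\A$ is \emph{scattered} if $\A^{**}$ is a direct sum of type~I
factors~\cite{jen}. By a theorem of Huruya~\cite{hur}, this holds if and only
if every self-adjoint element of $\A$ has countable spectrum; see
also~\cite{gk}. Our aim is to show that these are the C*-algebras on which the
one variable case of Theorem~\ref{t:approx} remains true.

Let $G$ be the closure of $\pi(\Gamma)$ in $\prod_kG_k$. It is an infinite,
metrisable, totally disconnected compact group, and hence is homeomorphic to
the Cantor set. The coordinate maps, again denoted by $\pi_k$, are pairwise
inequivalent irreducible representations of $G$. Using the Haar probability
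measure, define
\[
\Xi:L_\infty(G)\to\N,\qquad\Xi(g)=\Big(\int_Gg(s)\pi_k(s)\,ds\Big)_k .
\]

\begin{lemma}\label{l:fourier}
The map $\Xi$ takes values in $\N_0$ and is completely compact as a map into
$\N$. Its restriction to $C(G)$ is not approximable as a map into any operator
space containing $\N$.
\end{lemma}

\begin{proof}
Let $U\in M_m(L_\infty(G))$ and $y=\Xi^{(m)}(U)$. The functions
$d_k^{1/2}\pi_k(\cdot)_{ij}$ are orthonormal in $L_2(G)$. By Bessel's
inequality,
\[
(\id\otimes w)(y^*y)\le\int_GU^*U\,ds,\qquad
(\id\otimes w)(yy^*)\le\int_GUU^*\,ds .
\]
So Lemma~\ref{l:quad} applies.

Let $\Psi=\sum_{i=1}^r\psi_i(\cdot)y_i$ be a bounded finite rank map on $C(G)$.
Write the measure $\psi_i$ as $g_i\,ds+\nu_i$, with $g_i\in L_1(G)$ and $\nu_i$
singular. Given $\delta>0$, choose $h\in C(G)$ with $0\le h\le1$,
$\int h\,ds\ge1-\delta$ and $\int h\,d|\nu_i|\le\delta$ for all $i$. Consider
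the contractions $U_k=h\bar\pi_k\in M_{d_k}(C(G))$. The $k$-th coordinate of
$(\id\otimes\Xi)(U_k)$ multiplies $\Omega_k$ by $\int h\,ds$, so its norm is at
least $1-\delta$. By the Riemann--Lebesgue lemma,
$\|\int hg_i\bar\pi_k\,ds\|\to0$ as $k\to\infty$, whence
$\limsup_k\|(\id\otimes\psi_i)(U_k)\|\le\delta$. It follows that
\[
\|\Xi|_{C(G)}-\Psi\|_{\cb}\ge1-\delta-\delta\sum_{i=1}^r\|y_i\| ,
\]
and $\delta$ is arbitrary.
\end{proof}

\begin{theorem}\label{t:scattered}
Let $\A$ be a C*-algebra. The following are equivalent:

(i) $\A$ is scattered;

(ii) $\CC(\A,\Y)=\CA(\A,\Y)$ for every operator space $\Y$;

(iii) $\CC(\A,\B(\ell_2))=\CA(\A,\B(\ell_2))$;

(iv) every completely compact map on $\A$ has a completely compact adjoint;

(v) every completely compact map on $\A$ is completely compact as a map into
the closure of its image.

If these conditions fail and $\M$ is a von Neumann algebra, then
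$\CC(\A,\M)=\CA(\A,\M)$ if and only if $\M$ is subhomogeneous.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) and (i)$\Rightarrow$(v). Let $\Phi\in\CC(\A,\Y)$ and let
$\Y_0$ be the closure of its image. Since $\Phi$ is compact, $\Phi^{**}$ maps
$\A^{**}$ into $\Y_0$ and is weak*-to-weak continuous. It is completely compact
as a map into $\Y$, because $q_F\circ\Phi^{**}=(q_F\circ\Phi)^{**}$.

Represent $\A^{**}$ as a block diagonal subalgebra
$\bigoplus^{\ell_\infty}_j\B(V_j)$ of $\B(H)$, where $H=\bigoplus_jV_j$. Let
$E:\B(H)\to\A^{**}$ be the normal conditional expectation, and put
$\Psi=\Phi^{**}E$. By Theorem~\ref{t:approx}, for every $\epsilon>0$ there are
finite rank projections $p,q$ such that the map $x\mapsto\Psi(x)-\Psi(pxq)$ has
completely bounded norm at most $\epsilon$ on $\K(H)$. This map is
weak*-to-weak continuous, so by Kaplansky's density theorem the same bound
holds on $\B(H)$. Restricting to $\A$, we see that $\Phi$ is within $\epsilon$
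of a finite rank map with values in $\Y_0$.

\smallskip

The implications (ii)$\Rightarrow$(iv)$\Rightarrow$(iii) follow from
Proposition~\ref{p:known}~(ii).

\smallskip

Suppose that (i) fails, and let $a\in\A$ be self-adjoint with uncountable
spectrum. The spectrum contains a Cantor set not containing $0$, which we
identify with $G$. Restriction of functions is a $*$-homomorphism
$\theta:C^*(a)\to C(G)$. It has a contractive linear right inverse $j$: give a
function the value $0$ at $0$, interpolate linearly across the bounded gaps of
$G\cup\{0\}$, and extend it by constants across the unbounded ones. As $C^*(a)$
is commutative, $j$ is completely contractive.

Since $L_\infty(G)$ is injective, $\theta$ extends to a complete contraction
$\tilde\theta:\A\to L_\infty(G)$. Put $\Phi=\Xi\tilde\theta$, so that
$\Phi j=\Xi|_{C(G)}$. By Lemma~\ref{l:fourier}, $\Phi$ is completely compact
but not approximable, as a map into any operator space containing $\N$. Thus
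(iii) fails. The values of $\Phi$ lie in $\K(\ell_2)$, so (v) fails by
Proposition~\ref{p:known}~(i). The last assertion follows as in
Theorem~\ref{t:main}.
\end{proof}

\section{Compact and completely compact multipliers}\label{s:mult}

We now apply the preceding results to multipliers, using the notation of
Section~\ref{s:prelim}.

\subsection{Schauder's theorem for multipliers}

The next theorem extends the list of equivalent conditions
in~\cite[Theorem~6.4]{jltt}. No bound on the sizes of the matrix algebras is
assumed.

\begin{theorem}\label{t:schauder}
Suppose that $n=2$, or that one of $\K(\A_1)$ and $\K(\A_n)$ is a $c_0$-sum of
full matrix algebras. For $\varphi\in M(\As)$, the following are equivalent:

(i) $\varphi\in M_{cc}(\As)$;

(ii) in some faithful representations, $\Phi_\varphi^*$ is completely compact;

(iii) in some faithful representations, $\Phi_\varphi$ is completely compact as
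a map into $\B(H_n,H_1)$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from
Proposition~\ref{p:known}.

(iii)$\Rightarrow$(i) For $n=2$ this follows from Theorem~\ref{t:approx}.
Otherwise suppose that $\K(\D_1)$ is a $c_0$-sum of matrix algebras; the case
of $\K(\D_n)$ is the same, with right multiplications in place of left ones.
The ideal $\mathcal J=\D_1\cap\K(H_1)$ of $\K(\D_1)$ is then also such a sum.
So it has an approximate unit of central projections $z_\alpha$, of finite rank
on $H_1$, which increase strongly to a projection $z$.

Write $\Phi=\Phi_\varphi$. By Theorem~\ref{t:jltt}~(iii),
$\Phi=\gamma_0(A_1\odot\dots\odot A_n)$, where $A_1$ has entries in
$\mathcal J$. Since $(1-z_\alpha)a=a(z-z_\alpha)$ for $a\in\mathcal J$, we have
$\Phi-z_\alpha\Phi(\cdot)=\Phi\Lm_{z-z_\alpha}$. For every finite rank
projection $p$ on $H_1$,
\[
\|\Phi\Lm_{z-z_\alpha}\|_{\cb}\le\|\Phi\Lm_{1-p}\|_{\cb}
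+\|\Phi\|_{\cb}\,\|p(z-z_\alpha)\| .
\]
The second term tends to zero in $\alpha$, and the first can be made
arbitrarily small by Proposition~\ref{p:tail}. Hence
$z_\alpha\Phi(\cdot)\to\Phi$ in the completely bounded norm. Left
multiplication by $z_\alpha$ maps $\B(H_n,H_1)$ into $\K(H_n,H_1)$. So each
$z_\alpha\Phi(\cdot)$ is completely compact as a map into $\K(H_n,H_1)$, and
therefore so is $\Phi$.
\end{proof}

\begin{remark}
The hypothesis cannot be omitted, because the maps of Section~\ref{s:non} come
from multipliers. Fix a unit vector $\zeta\in\ell_2$, and let $i,j$ run over
the basis of the summand $\bC^{d_k}$ of $\ell_2$.

For $n=3$ take $\D_1=\D_2=\D_3=\K(\ell_2)$, and let $\varphi_k$ have the symbol
\[
d_k^{-1}\sum_{i,j}e_i\zeta^*\otimes e_{ij}\otimes\zeta e_j^* .
\]
The passage to the opposite algebra transposes the middle factor, so
$\|\varphi_k\|=1/d_k$. Thus $\varphi=\sum_k\varphi_k$ is a multiplier with
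$\Phi_\varphi(x\otimes\omega)=(x\zeta,\zeta)\Theta_0(\omega)$. By
Remark~\ref{r:three}~(i) and Theorem~\ref{t:jltt}~(ii), it satisfies conditions
(ii) and (iii) of Theorem~\ref{t:schauder} but not (i).

For $n=4$ take $\D_1=\D_4=\K(\ell_2)$ and $\D_2=\D_3=c_0(I)$, and let
$\varphi_k$ have the symbol
\[
d_k^{-1}\sum_{s,t\in G_k}\sum_{i,j}(st)_{ji}\;
e_i\zeta^*\otimes1_{\{s\}}\otimes1_{\{t\}}\otimes\zeta e_j^* .
\]
Here $\|\varphi_k\|$ is the Hilbert--Schmidt norm of $d_k^{-1}st$, which is
$d_k^{-1/2}$. So $\varphi=\sum_k\varphi_k$ is a multiplier, and in the identity
representations $\Phi_\varphi$ is the map $\Theta S$ from the proof of
Theorem~\ref{t:main}.
\end{remark}

\subsection{When compactness suffices}

Put $\C_i=\K(\A_i)$ for $i\in\{1,n\}$ and $\C_i=\A_i$ for $1<i<n$. If some
$\C_i$ is zero then $M_c(\As)=\{0\}$, by Theorem~\ref{t:jltt}~(iii), so we
exclude this case. The following result contains Theorems~7.3 and~7.9
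of~\cite{jltt}, the first of which is used in its proof. For $n=2$ the
remaining case follows from the work of Levene and Timoney~\cite{lt}. They
found one-sided module maps on the $m\times m^2$ matrices whose completely
bounded norm is $\sqrt m$ times their norm, and our construction is a
multilinear version of theirs.

\begin{theorem}\label{t:class}
Suppose that $\C_1,\dots,\C_n$ are non-zero. The following are equivalent:

(i) $M_{cc}(\As)\ne M_c(\As)$;

(ii) there exist $i\in\{1,n\}$ and $j\ne i$ such that $\C_i$ contains full
matrix algebras of arbitrarily large size and $\C_j$ is infinite dimensional.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Suppose that (ii) fails. If neither $\C_1$ nor $\C_n$
contains full matrix algebras of arbitrarily large size, then
Theorem~\ref{t:jltt}~(iv) shows that (i) fails. If one of them does, then all
the other algebras $\C_j$ are finite dimensional. By
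Theorem~\ref{t:jltt}~(iii), the symbol of a compact multiplier then lies in the
algebraic tensor product
$\K(\D_1)\odot\D_2\odot\dots\odot\D_{n-1}\odot\K(\D_n)$, and the multiplier is
completely compact by Theorem~\ref{t:jltt}~(ii).

\smallskip

(ii)$\Rightarrow$(i) Condition (ii) is unchanged when the algebras $\A_i$ are
replaced by the algebras $\D_i$, so we index by the latter. We treat the case
$i=1$; for $i=n$, reverse the order of the tensors below and take adjoints. We
use the reduced atomic representations.

Let $m_k=4^k$. There are mutually orthogonal subspaces $V_k\subseteq H_1$ with
$\dim V_k=m_k$ and $\B(V_k)\subseteq\K(\D_1)$. Let $r_k$ be the projection onto
$V_k$. Choose disjoint index sets $I_k$ with $|I_k|=m_k^2$, and unitaries $W_s$
on $V_k$, $s\in I_k$, such that $\tr(W_t^*W_s)=0$ for $s\ne t$; for example,
take the products of powers of the clock and shift matrices.

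Since $\D_j$ is infinite dimensional, it contains mutually orthogonal positive
elements $h_s$ of norm one, indexed by $s\in\bigcup_kI_k$. For $l\ne1,j$, fix a
positive element $g_l\in\D_l$ of norm one. The elements chosen in $\D_n$, be
they the $h_s$ or $g_n$, can and will be taken to be rank one projections. Put
\[
v_s=g_2\otimess g_{j-1}\otimes h_s\otimes g_{j+1}\otimess g_n,\qquad
u_k=\frac1{m_k}\sum_{s\in I_k}W_s\otimes v_s .
\]
Let $\varphi_k$ be the multiplier with symbol $u_k$, and let
$\Phi_k=\gamma_0(u_k)$. This map has finite rank.

By the orthogonality of the $h_s$, we have $\|\varphi_k\|\le1/m_k$. The row
with entries $m_k^{-1}W_s$, for $s\in I_k$ and $k\le N$, is a contraction, as
is the column with entries $h_s$. So the partial sums of $\sum_ku_k$ have
Haagerup norm at most one. Hence $\varphi=\sum_k\varphi_k$ is a multiplier and
$\Phi_\varphi=\sum_k\Phi_k$ pointwise.

We show that $\varphi$ is compact. Let $x\in\Kh$ and $\zeta\in H_n$ have norm
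at most one, and put $\xi_s=\gamma_0(r_k\otimes v_s)(x)\zeta\in V_k$ for
$s\in I_k$. Then $\Phi_k(x)\zeta=m_k^{-1}\sum_sW_s\xi_s$. For scalars $c_s$ of
modulus at most one, $\sum_sc_s\,r_k\otimes v_s$ is an elementary tensor of
norm at most one, so $\|\sum_sc_s\xi_s\|\le1$. Consequently,
\[
\sum_{s\in I_k}|(\xi_s,\eta)|\le\|\eta\|,\qquad\eta\in V_k .
\]
Take expectations with $\eta$ a standard complex Gaussian vector. Since
$\mathbb E|(\xi,\eta)|=\frac{\sqrt\pi}2\|\xi\|$ and
$\mathbb E\|\eta\|\le m_k^{1/2}$, we obtain $\sum_s\|\xi_s\|\le2m_k^{1/2}$.
Thus $\|\Phi_k\|\le2m_k^{-1/2}$. The series $\sum_k\Phi_k$ therefore converges
in norm, and $\Phi_\varphi$ is compact.

Finally, we show that $\|u_k\|_{\mathrm h}\ge1$. Choose states $\omega_s$ of
$\D_j$ with $\omega_s(h_s)=1$; then $\omega_s(h_t)=0$ for $t\ne s$. Apply the
complete contraction $b\mapsto\sum_{s\in I_k}\omega_s(b)e_{ss}$ to the $j$-th
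factor of $u_k$, and a state taking the value one at $g_l$ to the $l$-th
factor, for $l\ne1,j$. This takes $u_k$ to $m_k^{-1}\sum_sW_s\otimes e_{ss}$.
Let $\Omega=m_k^{-1/2}\sum_lf_l\otimes f_l$, for an orthonormal basis $(f_l)$
of $V_k$. The vectors $(W_s^*\otimes1)\Omega$ are orthonormal, so
$Ue_s=(W_s^*\otimes1)\Omega$ defines an isometry
$U:\ell_2(I_k)\to V_k\otimes V_k$. Therefore
\[
\|u_k\|_{\mathrm h}\ge\Big\|\frac1{m_k}\sum_{s\in I_k}(W_s\otimes1)Ue_{ss}\Big\|
=\Big\|\frac1{m_k}\sum_{s\in I_k}\Omega e_s^*\Big\|=1 .
\]
Since $\gamma_0$ is isometric,
$\|r_k\Phi_\varphi(\cdot)\|_{\cb}=\|\Phi_k\|_{\cb}\ge1$ for every $k$. If
$\varphi$ were completely compact, then Theorem~\ref{t:jltt}~(ii) would give
$\|r_k\Phi_\varphi(\cdot)\|_{\cb}\to0$, because $\|r_ka\|\to0$ for every
$a\in\K(\D_1)$. Hence $\varphi\notin M_{cc}(\As)$.
\end{proof}

\end{document}
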